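\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{question}{Question}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sv}{\mathsf v}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfc}{\mathsf c}
\newcommand{\se}{\mathsf e}

\title{A proof of the dynamical neural scaling law: Bilinear forms and the test loss of random feature models at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

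\begin{document}
\maketitle

\begin{abstract}
Bordelon, Atanasov and Pehlevan used dynamical mean field theory to predict how the test loss of a random feature model depends jointly on training time $t$, width $N$ and sample size $P$. We prove their prediction for the infinite-dimensional Gaussian model, for all summable power-law spectra and targets. The ratio of the loss to the predicted curve tends to one in probability, uniformly over $t\ge1$, whenever $N,P\to\infty$ with $N/P$ bounded away from one. For arbitrary $N$ and $P$, the same holds up to any fixed multiple of the interpolation time. The only random matrix computation concerns strongly regularized ridge regression. Following an idea of Stark, K\"ostenberger and D\"ornemann, we pass from there to general continuous filters by a uniform bound on bilinear forms, which we establish at all spectral scales simultaneously. We also determine the order of the loss in all three resources. It is a sum of three separate power laws for hard targets, and no additive law can hold for smooth ones.
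\end{abstract}

\section{Introduction}

The test loss of large learning systems is commonly fitted by a sum of power laws, one for each limited resource \cite{Kaplan,Hoffmann}. With training time $t$, width $N$ and sample size $P$, such a fit reads
\begin{equation}\label{eq:additive}
 \text{excess loss}\approx t^{-r_1}+N^{-r_2}+P^{-r_3}.
\end{equation}
Random projections of features with a power-law spectrum give solvable models for this behavior \cite{Bahri,Maloney}. Bordelon, Atanasov and Pehlevan \cite{BAP} trained such a model by gradient flow, so that all three resources appear together. They derived its loss curve by dynamical mean field theory (DMFT) and extracted exponents for \eqref{eq:additive}.

That derivation is not rigorous, and the scaling regime lies outside the known justifications of DMFT. The ambient dimension is infinite, $N$ and $P$ may grow at unrelated rates, and the relevant times grow polynomially with them. Moreover, the excess loss tends to zero, so an additive error $o(1)$ says nothing about it.

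\begin{question}
Does the test loss agree with the mean-field curve up to a factor $1+o(1)$, simultaneously at all times? If so, is it of the form \eqref{eq:additive}?
\end{question}

The test loss is the integral of a product $g(s)g(s')$ against a signed measure of eigenvector overlaps. Stark, K\"ostenberger and D\"ornemann \cite{SKD} showed, for linear regression in proportional dimension, that measures of this kind can have diverging total variation. They also showed that this does not matter: the associated \emph{bilinear forms} are uniformly bounded, so convergence on resolvents extends to all continuous filters.

We use this principle at every spectral scale at once. The bound used in \cite{SKD} is of order one, whereas we need a bound of the order of the vanishing loss. Once it is available, resolvents are needed only on the negative axis and far from the spectrum. Gradient flow, late times and interpolation all follow by approximation.

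\paragraph*{Contribution}
\begin{enumerate}
\item In Section~\ref{sec:model}, we show that the mean-field equations of \cite{BAP} define a bounded bilinear form.
\item Theorem~\ref{thm:filters} shows that this form describes the test loss uniformly over compact families of continuous filters and over all scales, for an arbitrary target.
\item Theorem~\ref{thm:flow} answers the first question affirmatively, under conditions that include all summable power laws.
\item Corollary~\ref{cor:power} gives the order of the loss in $(t,N,P)$ and answers the second question.
\end{enumerate}
We treat Gaussian features and projections, and we give no rate of convergence. When $N/P\to1$, we make no claim about times much later than the interpolation time; this is the double-descent singularity.

\paragraph*{Related work}
The mean-field equations were rederived diagrammatically in \cite{Atanasov}; see also \cite{Kramp}. Rigorous versions of DMFT, such as \cite{CCM,Gerbelot,FanWang}, concern proportional dimensions and bounded time horizons.

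Static estimators are better understood. Random projections in proportional dimension are treated in \cite{Bach}. Dimension-free equivalents with multiplicative error are known for ridge regression \cite{CM,MS} and for random feature ridge regression \cite{DLM,WCMM}. The diagonal $z=z'$ of our equations \eqref{eq:system} is the formula of \cite{DLM}.

The closest dynamical result is due to Cheng \cite{Cheng}. He proves dimension-free equivalents for spectral filters, including gradient flow, with quantitative errors. That work concerns regression on the original covariates, which corresponds to $N=\infty$ here. In the same setting, \cite{Kim} determines the risk of gradient descent up to constants. With a random projection, \cite{Lin,LinReuse} give bounds on the order of the risk of stochastic gradient descent in certain parameter ranges, and \cite{PPXP} analyzes a deterministic equivalent for the one-pass algorithm. To our knowledge, the loss curve at finite $t$, $N$ and $P$ has not been established before.

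Besides the principle of \cite{SKD}, we use two classical tools: leave-one-out expansions \cite{BS} and the comparison of regularized covariance operators \cite{BPR}.

\section{Preliminaries}

We write $\|\cdot\|$ for Euclidean and operator norms and $\preceq$ for the semidefinite order. The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$, $P$, the time and the scale. We put $n=\min(N,P)$, and limits are taken as $n\to\infty$ unless stated otherwise.

A \emph{filter} is a real function on $[0,\infty)$. We use the following normed spaces, where $q\ge1$ is an integer:
\begin{align*}
 \F_0&:\quad g(s)=g(0)-sf(s),\quad f\in C_0([0,\infty)),&\|g\|_0&=|g(0)|+\|f\|_\infty,\\
 \F_q&:\quad g(s)=\frac{g(0)}{(1+s)^q}+\frac{s\,\varphi(s)}{(1+s)^{q+1}},\quad \varphi\in C([0,\infty]),&\|g\|_q&=|g(0)|+\|\varphi\|_\infty.
\end{align*}
Thus $\F_q$ consists of the continuous functions that are differentiable at zero and for which $s^qg(s)$ converges at infinity. The inclusions $\F_q\subseteq\F_1\subseteq\F_0$ are continuous. The dilation $g_\ell(s)=g(s/\ell)$ depends continuously on $(g,\ell)$. The ridge filters are $\rho_z(s)=z/(z+s)$, and $\mathcal D$ denotes the span of $\{\rho_z:1\le z\le2\}$.

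\begin{lemma}\label{lem:dense}
For every $q\ge0$, the space $\mathcal D\cap\F_q$ is dense in $\F_q$.
\end{lemma}
\begin{proof}
Let $q\ge1$ and $x=(1+s)^{-1}$. By the Weierstrass theorem applied to $\varphi$, the powers $x^j$, $j\ge q$, span a dense subspace. For distinct $z_i\in[1,2]$, partial fractions show that $\prod_{i\le j}(z_i+s)^{-1}\in\mathcal D$. As all $z_i\to1$, this product divided by $x^q$ tends to $x^{j-q}$ in $C^1([0,1])$, so the product tends to $x^j$ in $\F_q$. Finally, multiplication by cutoff functions shows that $\F_1$ is dense in $\F_0$.
\end{proof}

The next lemma is an indexed version of \cite[Lemma~6.5 and Proposition~D.1]{SKD}.

\begin{lemma}\label{lem:extend}
For each $n$, let $(\Xi_{n,i})_i$ be a finite family of random bilinear forms on $\F_q$. Suppose that $\max_i\|\Xi_{n,i}\|$ is bounded in probability, and that $\max_i|\Xi_{n,i}(g,g')|\to0$ in probability for all $g,g'\in\mathcal D\cap\F_q$. Then, for every compact $\mathcal K\subset\F_q$,
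\[
 \max_i\sup_{g,g'\in\mathcal K}|\Xi_{n,i}(g,g')|\longrightarrow0\qquad\text{in probability}.
\]
\end{lemma}
\begin{proof}
Cover $\mathcal K$ by finitely many balls of radius $\epsilon\le1$ with centers in $\mathcal D\cap\F_q$. Replacing $g,g'$ by centers changes $\Xi_{n,i}(g,g')$ by at most $C_{\mathcal K}\,\epsilon\|\Xi_{n,i}\|$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{The random feature model and its mean-field equations}\label{sec:model}

Let $\Sigma=\operatorname{diag}(\lambda_k)_{k\ge1}$, let $\beta=(\beta_k)_{k\ge1}$ be square-summable, and let $\sigma\ge0$. Let $Z\in\mathbb R^{P\times\infty}$, $A\in\mathbb R^{N\times\infty}$ and $\varepsilon\in\mathbb R^P$ have independent standard Gaussian entries. Sample $i$ has features $\psi_i=(\sqrt{\lambda_k}Z_{ik})_k$ and label $\sum_k\beta_kZ_{ik}+\sigma\varepsilon_i$. The trained predictor is $\psi\mapsto N^{-1/2}\theta^\top A\psi$. Put
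\[
 X=\frac Z{\sqrt P},\quad G=\frac{\Sigma^{1/2}A^\top}{\sqrt N},\quad \Phi=XG,\quad K=\Phi\Phi^\top,\quad e=\frac{\sigma\varepsilon}{\sqrt P},\quad y=X\beta+e.
\]
Gradient flow and its excess test loss are
\[
 \dot\theta_t=\Phi^\top(y-\Phi\theta_t),\qquad\theta_0=0,\qquad L(t)=\|\beta-G\theta_t\|^2.
\]
This is the model of \cite{BAP}, with $\beta_k=\sqrt{\lambda_k}\,w_k^\star$. For a filter $g=g(0)-sf(s)$, define
\[
 u_g=g(0)\beta-G\Phi^\top f(K)y,\qquad B(g,g')=\langle u_g,u_{g'}\rangle.
\]
The map $g\mapsto u_g$ is linear. If $g(0)=1$, then $B(g,g)$ is the excess test loss of the estimator $\Phi^\top f(K)y$. The filter $e^{-ts}$ gives $L(t)$, and $\rho_z$ gives ridge regression with penalty $z$.

\begin{assumption}\label{ass:main}
The parameters $\Sigma$, $\beta\neq0$ and $\sigma$ are fixed, and $1=\lambda_1\ge\lambda_2\ge\dots>0$. The counting function $\mathcal N(\ell)=\#\{k:\lambda_k\ge\ell\}$ satisfies, for some $0<\kappa_1\le\kappa_2<1$ and $C_0\ge1$,
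\[
 C_0^{-1}(\ell'/\ell)^{\kappa_1}\le\mathcal N(\ell)/\mathcal N(\ell')\le C_0(\ell'/\ell)^{\kappa_2},\qquad 0<\ell\le\ell'\le1.
\]
\end{assumption}

Summing over dyadic ranges shows that the effective dimension satisfies
\[
 d(\ell)\coloneqq\sum_k\frac{\lambda_k}{\lambda_k+\ell}\asymp\mathcal N(\ell),\qquad 0<\ell\le1.
\]
Define $\ell_*$ by $d(\ell_*)=\epsilon_0n$, where $\epsilon_0\le1/8$ is a small absolute constant chosen in the proof of Lemma~\ref{lem:apriori}. We call $1/\ell_*$ the \emph{interpolation time}. Throughout, $n$ is large enough that $\ell_*\le1$. Note that $\ell_*\gtrsim n^{-1/\kappa_1}$.

For $z>0$, let $\nu=\nu(z)$ be the unique solution with $d(\nu)<n$ of
\begin{equation}\label{eq:nu}
 z=\nu R_PR_N,\qquad R_P=1-\frac{d(\nu)}P,\qquad R_N=1-\frac{d(\nu)}N.
\end{equation}
The function $\nu$ is increasing, and $z\le\nu\le2z$ for $z\ge\ell_*$. Put $h_k=\nu/(\nu+\lambda_k)$ and $\bar h_k=1-h_k$, and let primes denote evaluation at a second point $z'$. The kernels $\sC(z,z')$ and $\sD(z,z')$ are defined by
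\begin{equation}\label{eq:system}
\begin{split}
 \sC&=\sum_k\Bigl[h_kh_k'\Bigl(\beta_k^2+\frac{\lambda_k\sD}N\Bigr)+\bar h_k\bar h_k'\,\frac{\sC+\sigma^2}P\Bigr],\\
 \sD&=\sum_k\frac{\bar h_k\bar h_k'}{\lambda_k}\Bigl[\beta_k^2+\frac{\lambda_k\sD}N+\frac{\sC+\sigma^2}P\Bigr].
\end{split}
\end{equation}
These are the mean-field equations of \cite{BAP}, written in the variable $z=i\omega$. In the notation used there, $R_P$ and $R_N$ are the responses $\mathcal R_1$ and $\mathcal R_3$, $h_k/z$ is the transfer function $\mathcal H_k$, and $\sC/(zz')$ is the correlation $\mathcal C_0$.

Write \eqref{eq:system} as a fixed-point equation for the pair $\bigl((\sC+\sigma^2)/P,\sqrt{\nu\nu'}\,\sD/N\bigr)$. Its linear part is a nonnegative matrix whose row sums are at most
\begin{equation}\label{eq:contract}
 \frac1n\sum_k\frac{\lambda_k(\lambda_k+\sqrt{\nu\nu'})}{(\lambda_k+\nu)(\lambda_k+\nu')}\le\frac{\sqrt{d(\nu)d(\nu')}}n<1.
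\end{equation}
Hence the solution is unique, is given by a Neumann series, and is real-analytic in $(z,z')$. For $z,z'\ge\ell_*$, the bound in \eqref{eq:contract} is at most $\epsilon_0$.

\begin{proposition}\label{prop:form}
Under Assumption~\ref{ass:main}, there is a unique bounded bilinear form $\sB$ on $\F_0$ with $\sB(\rho_z,\rho_{z'})=\sC(z,z')$ for all $z,z'>0$. Moreover,
\[
 \int_0^\infty\!\!\int_0^\infty e^{-zt-z't'}\,\sB(e^{-t\,\cdot},e^{-t'\cdot})\,dt\,dt'=\frac{\sC(z,z')}{zz'}.
\]
\end{proposition}

The loss curve predicted by DMFT is therefore $\sL(t)\coloneqq\sB(e^{-t\,\cdot},e^{-t\,\cdot})$.

\section{Test loss at all scales}\label{sec:results}

The size of the loss at scale $\ell$ is expressed through
\[
 E_j(\ell)=\sum_k\beta_k^2\Bigl(\frac\ell{\ell+\lambda_k}\Bigr)^j,\qquad
 \sv(\ell)^2=\frac{E_1(\ell)}N+\frac{\sigma^2+E_2(\ell)}P,\qquad
 \sS_q(\ell)=E_{2q}(\ell)+d(\ell)\sv(\ell)^2.
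\]
We consider two ranges $\mathcal I$ of scales, with fixed $T\ge1$ and $\eta>0$:
\begin{enumerate}[label=(\Roman*)]
\item $N$ and $P$ are arbitrary, and $\mathcal I=[\ell_*/T,1]$;
\item $\max(N,P)\ge(1+\eta)\min(N,P)$, and $\mathcal I=(0,1]$.
\end{enumerate}

\begin{theorem}\label{thm:filters}
Suppose that Assumption~\ref{ass:main} holds. Let $q\ge1$, and let $\mathcal K\subset\F_q$ be compact. In both cases \textup{(I)} and \textup{(II)},
\[
 \sup_{\ell\in\mathcal I}\ \sup_{g,g'\in\mathcal K}\frac{|B(g_\ell,g'_\ell)-\sB(g_\ell,g'_\ell)|}{\sS_q(\ell\vee\ell_*)}\longrightarrow0\qquad\text{in probability}.
\]
In addition, $\sB(g_\ell,g_\ell)\lesssim\sS_q(\ell\vee\ell_*)$ uniformly over $g\in\mathcal K$ and $\ell\in\mathcal I$.
\end{theorem}

The filters need not be analytic, and both the filter and the scale may be chosen from the data. For example, the closure of $\{(1-s/j)_+^j:j\ge1\}$ is compact in every $\F_q$, which covers discrete gradient descent. To obtain a relative error for gradient flow, we require that the target has polynomial tails.

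\begin{assumption}\label{ass:target}
The function $\mathcal T(\ell)=\sum_{k:\lambda_k\le\ell}\beta_k^2$ satisfies $\mathcal T(2\ell)\le C_1\mathcal T(\ell)$ for all $\ell>0$.
\end{assumption}

\begin{theorem}\label{thm:flow}
Suppose that Assumptions~\ref{ass:main} and~\ref{ass:target} hold. In both cases \textup{(I)} and \textup{(II)},
\[
 \sup_{t:\,1/t\in\mathcal I}\Bigl|\frac{L(t)}{\sL(t)}-1\Bigr|\longrightarrow0\qquad\text{in probability}.
\]
Moreover, uniformly over these $t$ and with $\ell=\max(1/t,\ell_*)$,
\begin{equation}\label{eq:order}
 \sL(t)\asymp\mathcal T(\ell)+\frac{d(\ell)}NE_1(\ell)+\frac{d(\ell)}P\bigl(\sigma^2+E_2(\ell)\bigr).
\end{equation}
\end{theorem}

We now specialize to power laws, using the exponents of \cite{BAP}.

\begin{corollary}\label{cor:power}
Let $\lambda_k\asymp k^{-b}$, ordered with $\lambda_1=1$, and $\beta_k^2\asymp k^{-a}$, where $a,b>1$. Put $m=\min(t^{1/b},N,P)$. Let $\Lambda_j=1+\log m$ if $a=1+jb$, and $\Lambda_j=1$ otherwise. Then the conclusions of Theorem~\ref{thm:flow} hold, and
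\begin{equation}\label{eq:law}
 \sL(t)\asymp m^{1-a}+\Lambda_1\frac{m^{1-b}}N+\Lambda_2\frac{m^{1-2b}}P+\sigma^2\frac mP.
\end{equation}
In case \textup{(II)} with $\sigma=0$, the following hold.
\begin{enumerate}
\item If $a<b+1$, then $\sL(t)\asymp t^{-(a-1)/b}+N^{1-a}+P^{1-a}$.
\item If $a>b+1$, there are no nonnegative functions with $\sL(t)\asymp\varphi_1(t)+\varphi_2(N)+\varphi_3(P)$.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with \cite{BAP}]
Let $\sigma=0$ and ignore logarithms. Formula \eqref{eq:law} confirms the time exponent $(a-1)/b$ and the data exponent $\min(a-1,2b)$ stated in \cite{BAP}. The width exponent is $\min(a-1,b)$, rather than the value $\min(a-1,2b)$ stated there. This agrees with \cite{DLM,PPXP}. The mixed term $N^{-1}t^{-1+1/b}$ also appears in the deterministic equivalent for one-pass training in \cite{PPXP}.
\end{remark}

\begin{remark}[Width needed for optimal stopping]
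Let $\sigma>0$ and $a\ne b+1$. By \eqref{eq:law}, the smallest possible order of the loss is $P^{-(a-1)/a}$, which requires $m\asymp P^{1/a}$. It is attained if and only if $N\gtrsim P^{\max(1,a-b)/a}$. This includes the range $a>2b+1$, in which ridge regression saturates.
\end{remark}

\section{Proofs of the main results in Sections~\ref{sec:model} and~\ref{sec:results}}

The proofs rest on three lemmas, which are proved in the Supplementary Material. They hold under Assumption~\ref{ass:main} for $n\ge n_0$. Their constants, including $n_0$, depend only on $C_0,\kappa_1,\kappa_2,q$ and $\eta$. In the first two, $\ell\in[\ell_*,1]$, and $d,\sv,E_j,\sS_q$ are evaluated at $\ell$. In particular, $1/2\le d\le\epsilon_0n$.

\begin{lemma}\label{lem:apriori}
Put $S=K/\ell$. Outside an event of probability $Ce^{-cn}$,
\begin{equation}\label{eq:ap1}
 G^\top G\preceq2(\Phi^\top\Phi+\ell),\quad \tr S(1+S)^{-1}\le\min(Cd,n/4),\quad \|(1+S)^{-1/2}X\beta\|^2\le CE_1.
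\end{equation}
For $1\le x\le n$, outside an event of probability $C(e^{-x}+e^{-cn})$,
\begin{equation}\label{eq:ap2}
 \|(1+S)^{-q}X\beta\|^2+e^\top S(1+S)^{-1}e\le C(1+x/d)\,\sS_q.
\end{equation}
The same bounds hold after any set of columns of $Z$ and $A$ is replaced by zero.
\end{lemma}

\begin{lemma}\label{lem:ridge}
Let $z,z'\in[\ell,2\ell]$. Put $u=u_{\rho_z}$, $\bar u=(h_k\beta_k)_k$ and $V=\sC(z,z')-\langle\bar u,\bar u'\rangle$. Then $0\le V\lesssim d\sv^2$, and for every deterministic $v$,
\[
 \E|\langle v,u-\bar u\rangle|\lesssim\|v\|\,\sv,\qquad
 \E|\langle u-\bar u,u'-\bar u'\rangle-V|\lesssim\sqrt d\,\sv^2.
\]
\end{lemma}

\begin{lemma}\label{lem:gap}
In case \textup{(II)}, with probability at least $1-Ce^{-cn}$, the matrix $K$ has no eigenvalue in $(0,c\ell_*)$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:form}}

Fix $N$ and $P$. The \emph{$M$-fold model} repeats each $\lambda_k$ a total of $M$ times, gives each copy the coefficient $\beta_k/\sqrt M$, and has width $MN$ and sample size $MP$. It satisfies Assumption~\ref{ass:main} with the same constants. The quantities $\ell_*,\nu,\sC,\sD,E_j,\sS_q$ are unchanged, while $d$ is multiplied by $M$ and $\sv^2$ is divided by $M$. Denote its random form by $B^{[M]}$.

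By Lemma~\ref{lem:ridge} with $\ell=1$, we have $B^{[M]}(\rho_z,\rho_{z'})\to\sC(z,z')$ in probability as $M\to\infty$, for $z,z'\in[1,2]$. Moreover,
\[
 \|u_g\|\le\|g\|_0\bigl(\|\beta\|+\|G\|\,\|\Phi\|\,\|y\|\bigr).
\]
By \eqref{eq:KL} and \eqref{eq:LM} below, the last factor is at most a constant with probability tending to one. So the limiting form on $\mathcal D$ is bounded, and it extends uniquely to a form $\sB$ on $\F_0$. By Lemma~\ref{lem:extend},
\begin{equation}\label{eq:replica}
 B^{[M]}(g,g')\longrightarrow\sB(g,g')\quad\text{in probability as }M\to\infty,\qquad g,g'\in\F_0.
\end{equation}
Both $\sB(\rho_z,\rho_{z'})$ and $\sC(z,z')$ are real-analytic on $(0,\infty)^2$, so they agree everywhere. Finally, $\|e^{-t\,\cdot}\|_0=1+t$, and $\rho_z=\int_0^\infty ze^{-zt}e^{-t\,\cdot}\,dt$ as a Bochner integral in $\F_0$. This gives the Laplace transform. \qed

\subsection{Proof of Theorem~\ref{thm:filters}}

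Let $\mathcal G=\{2^{-j}:j\ge0\}\cap[\ell_*,1]$, so that $|\mathcal G|\lesssim\log n$. We apply Lemma~\ref{lem:extend} to the forms
\[
 \Xi_{n,\ell}(g,g')=\frac{B(g_\ell,g'_\ell)-\sB(g_\ell,g'_\ell)}{\sS_q(\ell)},\qquad\ell\in\mathcal G.
\]

\medskip\noindent\textbf{Step 1: combinations of ridge filters.}
Let $g=\sum_ic_i\rho_{z_i}\in\mathcal D\cap\F_q$, and put $\bar u_g=\sum_ic_i\bar u(\ell z_i)$. In this step, constants may depend on $g$ and $g'$. For $z\in[\ell,2\ell]$, equation \eqref{eq:nu} gives $\nu/z=1+O(d/n)$, and hence
\[
 |h_k(z)-\rho_z(\lambda_k)|\lesssim\frac dn\,\frac\ell{\ell+\lambda_k}.
\]
Since $|g(s)|\lesssim(1+s)^{-q}$ and $E_2\le E_1$, it follows that
\[
 \|\bar u_g\|^2\lesssim\|g_\ell(\Sigma)\beta\|^2+(d/n)^2E_2\lesssim\sS_q.
\]
Expand $u_{g_\ell}$ and $u_{g'_\ell}$ around $\bar u_g$ and $\bar u_{g'}$. Lemma~\ref{lem:ridge} and $d\sv^2\le\sS_q$ yield
\begin{equation}\label{eq:step1}
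 |\sB(g_\ell,g'_\ell)|\lesssim\sS_q(\ell),\qquad\E|\Xi_{n,\ell}(g,g')|\lesssim\sv(\ell)\,\sS_q(\ell)^{-1/2}.
\end{equation}
The last quantity is at most $d(\ell)^{-1/2}\lesssim\ell^{\kappa_1/2}$, which is summable over dyadic $\ell$. For fixed $\ell$ it tends to zero, because $E_{2q}(\ell)>0$. By dominated convergence, $\E\max_{\ell\in\mathcal G}|\Xi_{n,\ell}(g,g')|\to0$.

\medskip\noindent\textbf{Step 2: a uniform bound for $B$.}
Let $g^0=\prod_{i=1}^q\rho_{1+i/q}$, which lies in $\mathcal D\cap\F_q$. Every $g\in\F_q$ can be written as
\[
 g=g(0)g^0+\tilde g,\qquad \tilde g(s)=s(1+s)^{-q-1}\varphi(s),\qquad\|\varphi\|_\infty\lesssim\|g\|_q.
\]
Then $u_{\tilde g_\ell}=G\theta$ with $\theta=\ell^{-1}\Phi^\top(1+S)^{-q-1}\varphi(S)y$. On the event \eqref{eq:ap1},
\[
 \|G\theta\|^2\le2\,\theta^\top(\Phi^\top\Phi+\ell)\theta\le2\|\varphi\|_\infty^2\;y^\top S(1+S)^{-2q-1}y.
\]
Splitting $y=X\beta+e$ and using \eqref{eq:ap2}, we obtain, simultaneously for all $g\in\F_q$,
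\begin{equation}\label{eq:uniform}
 \|u_{g_\ell}\|^2\lesssim\|g\|_q^2\bigl(\|u_{g^0_\ell}\|^2+(1+x/d)\,\sS_q(\ell)\bigr).
\end{equation}
Take $x=\min(Jd(\ell),n)$ with $J\ge2$. The probability that \eqref{eq:uniform} fails for some $\ell\in\mathcal G$ is at most
\[
 C\sum_{j\ge0}e^{-Jd(2^{-j})}+C|\mathcal G|e^{-cn},
\]
which is small for large $J$ and $n$. Step~1 controls $\|u_{g^0_\ell}\|^2/\sS_q(\ell)$ uniformly over $\mathcal G$. Hence the norms of the forms $B(g_\ell,g'_\ell)/\sS_q(\ell)$, $\ell\in\mathcal G$, have a maximum that is bounded in probability.

\medskip\noindent\textbf{Step 3: a uniform bound for $\sB$.}
Fix $N,P,\ell$ and apply \eqref{eq:uniform} to the $M$-fold model, with $x$ equal to its effective dimension $Md(\ell)$. The failure probability tends to zero as $M\to\infty$. Thus \eqref{eq:replica} and the first bound in \eqref{eq:step1} give
\[
 0\le\sB(g_\ell,g_\ell)\lesssim\|g\|_q^2\,\sS_q(\ell).
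\]
By the Cauchy--Schwarz inequality, $\max_{\ell\in\mathcal G}\|\Xi_{n,\ell}\|$ is bounded in probability. Lemma~\ref{lem:extend} now proves the theorem with $\mathcal G$ in place of $\mathcal I$.

\medskip\noindent\textbf{Step 4: the remaining scales.}
For $\ell\in[\ell_*/T,1]$, let $\ell'$ be the smallest element of $\mathcal G$ with $\ell'\ge\ell$. Then $\sS_q(\ell')\asymp\sS_q(\ell\vee\ell_*)$ and $g_\ell=(g_{\ell/\ell'})_{\ell'}$. The filters $g_{\ell/\ell'}$ lie in the compact set $\{g_\tau:g\in\mathcal K,\ 1/(2T)\le\tau\le1\}$. This proves case (I).

In case (II), it remains to treat $\ell<\ell_*$. Let $\ell'=\min\mathcal G$. By Lemma~\ref{lem:gap}, with probability tending to one, $K$ has no eigenvalue in $(0,c\ell')$. Choose a smooth function $\omega$ that equals $0$ on $[0,c/2]$ and $1$ on $[c,\infty)$. Put
\[
 g^\tau=\omega\,g_\tau+(1-\omega)g(0)\quad(0<\tau\le1).
\]
The map $(g,\tau)\mapsto g^\tau\in\F_q$ extends continuously to $\tau=0$, with value $(1-\omega)g(0)$. So these filters lie in a fixed compact set.

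The filters $g_\ell$ and $(g^{\ell/\ell'})_{\ell'}$ agree on $\{0\}\cup[c\ell',\infty)$. On the event of Lemma~\ref{lem:gap}, they therefore give the same vector $u$, and so the same values of $B$. Applying Lemma~\ref{lem:gap} to the $M$-fold model and using \eqref{eq:replica} shows that they also give the same values of $\sB$. The claim follows from the result at the scale $\ell'$. \qed

\subsection{Proof of Theorem~\ref{thm:flow}}

Choose $q$ with $4^q>C_1$. Summing over dyadic ranges gives $E_{2q}(\ell)\asymp\mathcal T(\ell)$, so the right-hand side of \eqref{eq:order} is comparable to $\sS_q(\ell)$. By Theorem~\ref{thm:filters} with $\mathcal K=\{e^{-s}\}$, it suffices to prove the lower bound in \eqref{eq:order}.

\medskip\noindent\textbf{Step 1: a representation of $h_k$.}
We use the following facts on complete Bernstein functions (CBF) from \cite[Chapters~6 and~7]{SSV}. The class is closed under sums, compositions and pointwise limits. A nonzero $\phi$ is CBF if and only if $1/\phi$ is a Stieltjes function, and if and only if $\phi(z)/z$ is one.

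The function $\nu\mapsto\nu d(\nu)$ is CBF. The solution $\hat\nu(\kappa)$ of $\nu=\kappa+\nu d(\nu)/N$ is the increasing limit of the fixed-point iteration started at $\kappa$, so it is CBF. Consequently $d(\hat\nu(\kappa))$ is a Stieltjes function, and $\kappa\,d(\hat\nu(\kappa))$ is CBF. By the same iteration, the solution $\kappa(z)$ of $\kappa=z+\kappa\,d(\hat\nu(\kappa))/P$ is CBF. Since $\hat\nu(\kappa(z))$ solves \eqref{eq:nu}, the functions $\nu$ and $h_k$ are CBF. As $h_k(z)\to1$ for $z\to\infty$, there are probability measures $\pi_k$ on $[0,\infty)$ with
\[
 h_k(z)=\int\rho_z\,d\pi_k.
\]
Put $H_k=\int e^{-ts}\,d\pi_k(s)$. The inequalities $e^{-x}\le(1+x)^{-1}$ and $1-e^{-x}\le2x/(1+x)$ give
\begin{equation}\label{eq:H}
 \bar h_k(1/t)\le1-H_k\le2\bar h_k(1/t).
\end{equation}

\medskip\noindent\textbf{Step 2: a sum of squares.}
Every coefficient in \eqref{eq:system} is a sum of kernels of the form $\phi(z)\phi(z')$. By the Neumann series and the Schur product theorem, $\sC$ and $\sD$ are positive semidefinite kernels. In the order of such kernels, \eqref{eq:system} then gives
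\[
 \sC\succeq\sum_j\beta_j^2h_jh_j',\qquad\sD\succeq\sum_j\beta_j^2\,\bar h_j\bar h_j'/\lambda_j.
\]
Insert these bounds into the first equation of \eqref{eq:system}, and use
\[
 \frac{h_k\bar h_j}{\lambda_j}=\frac{\bar h_kh_j}{\lambda_k}=\frac{h_k-h_j}{\lambda_j-\lambda_k}\qquad(\lambda_j\ne\lambda_k).
\]
For $g\in\mathcal D$, this bounds $\sB(g,g)$ from below by a sum of squares of linear combinations of $g(0)$ and the integrals $\int g\,d\pi_k$. These functionals are continuous on $\F_1$. By Lemma~\ref{lem:dense}, every finite partial sum remains a lower bound for $g(s)=e^{-ts}$. Hence
\begin{equation}\label{eq:sos}
 \sL(t)\ge\sum_j\beta_j^2H_j^2+\sum_{\lambda_j\ne\lambda_k}\beta_j^2\Bigl(\frac{\lambda_j\lambda_k}N+\frac{\lambda_k^2}P\Bigr)\Bigl(\frac{H_k-H_j}{\lambda_j-\lambda_k}\Bigr)^2+\frac{\sigma^2}P\sum_k(1-H_k)^2.
\end{equation}

\medskip\noindent\textbf{Step 3: counting modes.}
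Let $\nu=\nu(1/t)\le2$. We have $\nu\asymp\ell$. For $1/t<\ell_*$, this follows from $\nu\le2\ell_*$ and $d(\nu)<n$. By \eqref{eq:H}, $H_k\ge7/9$ if $\lambda_k\le\nu/8$, and $H_j\le1/2$ if $\lambda_j\ge\nu$.

The first sum in \eqref{eq:sos} is therefore $\gtrsim\mathcal T(\nu/8)\asymp\mathcal T(\ell)$. By Assumption~\ref{ass:main}, for a small fixed $\epsilon$ the interval $[\epsilon\nu,\nu/8]$ contains $\gtrsim d(\ell)$ eigenvalues. Restricting $k$ to this interval shows that the second sum is at least a constant times
\[
 d(\ell)\sum_{j:\lambda_j\ge\nu}\beta_j^2\Bigl(\frac\nu{N\lambda_j}+\frac{\nu^2}{P\lambda_j^2}\Bigr).
\]
The indices with $\lambda_j<\nu$ contribute $\lesssim\mathcal T(\ell)$ to $d(\ell)(E_1/N+E_2/P)$, so they are already accounted for. Finally, $1-H_k\ge1/3$ for $\lambda_k\ge\nu/2$, so the third term is $\gtrsim\sigma^2d(\ell)/P$. This proves \eqref{eq:order}. \qed

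\subsection{Proof of Corollary~\ref{cor:power}}

Both assumptions hold, and $\ell_*\asymp n^{-b}$. For $\ell=\max(1/t,\ell_*)\asymp m^{-b}$, we have
\[
 d(\ell)\asymp m,\qquad\mathcal T(\ell)\asymp m^{1-a},\qquad E_j(\ell)\asymp m^{1-a}+\Lambda_jm^{-jb}.
\]
Since $m\le n$, formula \eqref{eq:order} becomes \eqref{eq:law}. If $\sigma=0$ and $a<b+1$, its first term dominates, which proves part~1.

Let $a>b+1$ and suppose that an additive law holds. Sending two of the resources to infinity in \eqref{eq:law} gives $\varphi_1(t)\lesssim t^{-(a-1)/b}$, $\varphi_2(N)\lesssim N^{-b}$ and $\varphi_3(P)\lesssim P^{-b}$. Take $t=m^b$, $N=\lceil m^{(a-1)/b}\rceil$ and $P=\lceil(1+\eta)N\rceil$, with $m\to\infty$. The additive law gives $\sL(t)\lesssim N^{-b}$. On the other hand, \eqref{eq:law} gives $\sL(t)\gtrsim(N/m)^{b-1}N^{-b}$, and $N/m\to\infty$. This is a contradiction. \qed

\section*{AI use declaration}
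This manuscript, including its proofs, was written by an AI system.

\appendix
\numberwithin{equation}{section}
\section*{Supplementary Material}

\section{Proofs of Lemmas~\ref{lem:apriori} and~\ref{lem:gap}}

Let $W$ be the sample covariance of $m$ independent standard Gaussian sequences, and let $0\preceq U\preceq I$ be a deterministic trace-class operator. We use $W$ only between Hilbert--Schmidt operators and fixed vectors, where it is well defined. For $x\ge1$, each of the following holds with probability at least $1-e^{-x}$:
\begin{gather}
 \|U^{1/2}(W-I)U^{1/2}\|\le C\Bigl(\sqrt{\frac{\tr U+x}m}+\frac{\tr U+x}m\Bigr),\label{eq:KL}\\
 \tr(UW)\le2\tr U+3x/m.\label{eq:LM}
\end{gather}
See \cite[Theorem~9]{KL} and \cite[Lemma~1]{LM}. Apply \eqref{eq:KL} to $(U+vv^\top/\|v\|^2)/2$ for a fixed $v\ne0$. If $\tr U+x\lesssim m$, this gives, with the same probability,
\begin{equation}\label{eq:vec}
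 \|U^{1/2}(W-I)v\|^2\lesssim\frac{\tr U+x}m\,\|v\|^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:apriori}}

Put $F=GG^\top$, $W_A=A^\top A/N$ and $W_Z=X^\top X$. Further, put $U_A=\Sigma(\Sigma+\ell)^{-1}$ and $U_Z=F(F+\ell)^{-1}$.

Apply \eqref{eq:KL} and \eqref{eq:LM} to $(U_A,W_A)$ with $x$ a small multiple of $n$. If $\epsilon_0$ is small, then outside an event of probability $Ce^{-cn}$,
\[
 \Sigma+\ell\preceq2(F+\ell),\qquad\tr U_Z\le2\tr(U_AW_A)\le Cd.
\]
Conditionally on $A$, repeat the argument for $(U_Z,W_Z)$. This gives
\[
 G^\top G+\ell\preceq2(\Phi^\top\Phi+\ell),\qquad\tr S(1+S)^{-1}\le Cd.
\]
The constants are absolute, and we fix $\epsilon_0$ so small that also $Cd\le n/4$. For the last bound in \eqref{eq:ap1}, note that
\[
 \|(1+S)^{-1/2}X\beta\|^2=\min_\theta\bigl\{\|X(\beta-G\theta)\|^2+\ell\|\theta\|^2\bigr\}.
\]
Insert $\theta=(G^\top G+\ell)^{-1}G^\top\beta$, which is independent of $X$. By \eqref{eq:LM}, the minimum is at most $C\beta^\top(1+F/\ell)^{-1}\beta\le2CE_1$.

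We turn to \eqref{eq:ap2}. The noise term is at most $C\sigma^2(d+x)/P$, by \eqref{eq:LM} with $m=1$, applied conditionally on $K$. For the signal term, put $v_j=(1+F/\ell)^{-j}\beta$. Then
\[
 (1+S)Xv_j=Xv_{j-1}+\ell^{-1}\Phi G^\top(W_Z-I)v_j.
\]
On the event above, for any $w$,
\[
 \|\ell^{-1}(1+S)^{-1}\Phi G^\top w\|\le\|(\Phi^\top\Phi+\ell)^{-1/2}G^\top w\|\le\sqrt2\,\|U_Z^{1/2}w\|.
\]
Iterate over $j\le q$, and apply \eqref{eq:vec} and \eqref{eq:LM} conditionally on $A$. We obtain
\[
 \|(1+S)^{-q}X\beta\|^2\lesssim\|v_q\|^2+\frac{d+x}P\|v_1\|^2.
\]
Similarly, the vectors $v_j^0=(1+\Sigma/\ell)^{-j}\beta$ satisfy $(1+F/\ell)v^0_j=v^0_{j-1}+\ell^{-1}(F-\Sigma)v^0_j$. Moreover,
\[
 \|(\ell+F)^{-1}(F-\Sigma)v^0_j\|\le\sqrt2\,\|U_A^{1/2}(W_A-I)(\Sigma/\ell)^{1/2}v^0_j\|,
\]
and $\|(\Sigma/\ell)^{1/2}v^0_j\|^2\le E_1$ for $j\ge1$. Hence \eqref{eq:vec} gives $\|v_j\|^2\lesssim E_{2j}+(d+x)E_1/N$ for $1\le j\le q$. This proves \eqref{eq:ap2}.

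Replacing columns by zero amounts to setting some $\lambda_k$ and $\beta_k$ to zero. This only decreases $d$ and $E_j$, so the same argument applies. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

An $m\times n$ standard Gaussian matrix has smallest singular value at least $\sqrt m-\sqrt n-x$ with probability at least $1-e^{-x^2/2}$; see \cite[Theorem~II.13]{DS}.

Suppose that $P\ge(1+\eta)N$. Conditionally on $G$, this bound gives $\Phi^\top\Phi\succeq cG^\top G$. Applied to the first $2N$ columns of $A$, it gives $G^\top G\succeq c\lambda_{2N}$. Both hold with probability at least $1-Ce^{-cn}$. Since $\mathcal N(\ell_*)\gtrsim n$, Assumption~\ref{ass:main} implies $\lambda_{2n}\gtrsim\ell_*$. The case $N\ge(1+\eta)P$ follows by transposing $\Phi=Z\Sigma^{1/2}A^\top/\sqrt{NP}$. \qed

\section{Proof of Lemma~\ref{lem:ridge}}

In this section, $Y=O(\gamma)$ means $\|Y\|_{L^p}\lesssim\gamma$ for each fixed $p$ once $n$ is large. Only finitely many $p$ are used. We write $O_1$ for bounds in $L^1$. Put
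\[
 \Gamma=\sigma^2+E_2+d\sv^2,\qquad\Theta=E_1+d\sv^2,\qquad\sa_k^2=\frac{\lambda_k}{\lambda_k+\ell},\qquad\sfc_k^2=\frac\ell{\lambda_k+\ell}.
\]
Then $\Gamma/P+\Theta/N\lesssim\sv^2$, $\sum_k\sa_k^2=d$ and $\sum_k\sfc_k^{2j}\beta_k^2=E_j$.

By \eqref{eq:system} and \eqref{eq:contract}, $(\sC+\sigma^2)/P+\ell\sD/N\lesssim\sv^2$. Also $V=\mathcal V(\sC,\sD)$, where
\[
 \mathcal V(\sC,\sD)=\frac\sD N\sum_k\lambda_kh_kh_k'+\frac{\sC+\sigma^2}P\sum_k\bar h_k\bar h_k'.
\]
This gives $0\le V\lesssim d\sv^2$. The rest of the proof has five steps.

\medskip\noindent\textbf{Step 1: a priori sizes.}
Let $x_k$ and $w_k$ be the $k$th columns of $X$ and $A/\sqrt N$. Put $\alpha_k=\sqrt{\lambda_k/z}\asymp\sa_k/\sfc_k$ and
\[
 \Psi=\frac\Phi{\sqrt z}=\sum_k\alpha_kx_kw_k^\top,\qquad\hat d=\tr\Psi\Psi^\top(1+\Psi\Psi^\top)^{-1}\le n.
\]
Let $\theta$ be the ridge solution, $\vartheta=\sqrt z\,\theta$ and $r=y-\Phi\theta$. Then
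\begin{equation}\label{eq:normal}
 r+\Psi\vartheta=y,\qquad\vartheta=\Psi^\top r,\qquad u_k=\beta_k-\alpha_kw_k^\top\vartheta.
\end{equation}
A superscript $(k)$ means that $x_k$ and $w_k$ are replaced by zero. We claim that
\begin{equation}\label{eq:sizes}
 \|r\|^2=O(\Gamma),\qquad\|\vartheta\|^2=O(\Theta),\qquad\hat d=O(d),
\end{equation}
also after such replacements.

The bound on $\hat d$ follows from \eqref{eq:ap1} and $\hat d\le n$. Split $r$ and $\vartheta$ into the parts linear in $X\beta$ and in $e$. Conditionally on $K$, the noise parts have squared norms with moments of order $\sigma^2$ and $\sigma^2\hat d/P$. The signal parts are bounded by Lemma~\ref{lem:apriori} with $q=1$. On the exceptional event of probability $Ce^{-cn}$, we bound them by $\|X\beta\|$ and use $\|\beta\|^2\le4\ell_*^{-2}E_2\le n^CE_2$.

\medskip\noindent\textbf{Step 2: removing one mode.}
With $\Psi^{(k)}$ in place of $\Psi$, define $Q_1=(1+\Psi\Psi^\top)^{-1}$, $Q_2=(1+\Psi^\top\Psi)^{-1}$ and $Q=\Psi^\top Q_1$. Put $\chi_k=x_k^\top r$. Moving the $k$th mode to the right-hand side of \eqref{eq:normal} gives
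\begin{equation}\label{eq:loo}
 r=r^{(k)}+u_kQ_1x_k-\alpha_k\chi_kQ^\top w_k,\qquad\vartheta=\vartheta^{(k)}+u_kQx_k+\alpha_k\chi_kQ_2w_k.
\end{equation}
We drop the index $k$ when convenient, and set
\[
 \xi=x^\top r^{(k)},\quad\zeta=w^\top\vartheta^{(k)},\quad p=x^\top Q_1x,\quad\tilde p=w^\top Q_2w,\quad o=w^\top Qx.
\]
Take inner products in \eqref{eq:loo} with $x$ and $w$, and solve for $u_k$ and $\chi_k$. With $\Delta=(1+\alpha o)^2+\alpha^2p\tilde p$, this gives
\begin{equation}\label{eq:exact}
 u_k=\frac{(1+\alpha o)(\beta_k-\alpha\zeta)-\alpha^2\tilde p\,\xi}\Delta,\qquad\chi_k=\frac{p(\beta_k-\alpha\zeta)+(1+\alpha o)\xi}\Delta.
\end{equation}
Condition on all other modes and on $e$. Since $\|Q\|_F^2\le\hat d^{(k)}$, Gaussian moment bounds and \eqref{eq:sizes} give
\begin{gather*}
 \xi,\zeta=O(\sv),\qquad o=O\bigl(\max(N,P)^{-1/2}\bigr),\qquad\|Qx\|^2=O(d/P),\qquad\|Q^\top w\|^2=O(d/N),\\
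 p=1-\hat d^{(k)}/P+O(P^{-1/2}),\qquad\tilde p=1-\hat d^{(k)}/N+O(N^{-1/2}).
\end{gather*}

Next, $1/p$ and $1/\tilde p$ are $O(1)$. Indeed, if $\hat d^{(k)}\le n/4$, then at least half of the eigenvalues of $Q_1$ are at least $1/2$. In that case $2Pp$ dominates a chi-square variable with $\lceil P/2\rceil$ degrees of freedom. The complementary event has probability at most $Ce^{-cn}$. On it we use $p\ge\|x\|^2/(1+\|\Psi^{(k)}\|_F^2)$ and $\|\Psi^{(k)}\|_F^2=O(\tr\Sigma/\ell)=O(n^C)$. The argument for $\tilde p$ is the same. Since
\[
 1+\alpha^2\le\Delta\Bigl(2+\frac{1+2o^2}{p\tilde p}\Bigr),
\]
it follows that $1/\Delta=O(\sfc_k^2)$.

Define
\[
 \se_k=|\beta_k|\Bigl(\frac{\sfc_k^2}{\sqrt P}+\frac{\sfc_k}{\sqrt N}\Bigr)+\frac{\sa_k\sv}{\sqrt n},\qquad m_k=\sfc_k^2|\beta_k|+\sa_k(\sv+\se_k),\qquad\tilde m_k=\sfc_k|\beta_k|+\sa_k\sv.
\]
Then $\sum\se_k^2\lesssim\sv^2$, $\sum m_k^2\lesssim\Gamma$ and $\sum\tilde m_k^2\lesssim\Theta$. By \eqref{eq:exact}, $u_k=O(m_k)$ and $\alpha_k\chi_k=O(\tilde m_k)$. Hence \eqref{eq:loo} gives
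\[
 \|r-r^{(k)}\|=O\bigl(m_k+\sqrt{d/N}\,\tilde m_k\bigr),\qquad\|\vartheta-\vartheta^{(k)}\|=O\bigl(\sqrt{d/P}\,m_k+\tilde m_k\bigr).
\]
So there are deterministic $\delta_k\ge0$ with $\sum_k\delta_k^2\le1$ and
\begin{equation}\label{eq:delta}
 P^{-1/2}\|r-r^{(k)}\|+N^{-1/2}\|\vartheta-\vartheta^{(k)}\|=O(\sv\delta_k).
\end{equation}
The same bound holds when another mode has already been removed.

\medskip\noindent\textbf{Step 3: the trace.}
Interlacing and the Lipschitz continuity of singular values in trace norm give
\[
 |\hat d-\hat d^{(k)}|\le\min(1,\alpha_k\|x_k\|\|w_k\|).
\]
Burkholder's inequality, applied by revealing one mode at a time, yields $\hat d=\E\hat d+O(\sqrt d)$. Put $\bar R_P=1-\E\hat d/P$ and $\bar R_N=1-\E\hat d/N$; both are at least $1/2$. Then $p=\bar R_P+O(P^{-1/2})$ and $\tilde p=\bar R_N+O(N^{-1/2})$. With $\Delta_0=1+\alpha^2\bar R_P\bar R_N$,
\begin{equation}\label{eq:expand}
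\begin{split}
 \frac{1+\alpha o}\Delta-\frac1{\Delta_0}&=\frac{-\alpha o+\alpha^3o\,\bar R_P\bar R_N+\alpha^2(\bar R_P\bar R_N-p\tilde p-o^2)}{\Delta\Delta_0}\\
 &=O\bigl(\sa_k\sfc_kN^{-1/2}+\sa_k^2\sfc_k^2P^{-1/2}\bigr).
\end{split}
\end{equation}
For $\alpha\le1$, the same expression equals $-\alpha o+O(\alpha^2n^{-1/2})$, and $\E o=0$. Its expectation is therefore $O(\sa_k^2n^{-1/2})$ for every $k$.

Now $\hat d=\sum_k\alpha_kw_k^\top\Psi^\top(1+\Psi\Psi^\top)^{-1}x_k$, with convergence in $L^2$. Apply \eqref{eq:exact} with $y=x_k$, so that $\xi=\zeta=0$. This shows that the $k$th term equals $1-(1+\alpha o)/\Delta$. Taking expectations,
\[
 \E\hat d=d\bigl(z/(\bar R_P\bar R_N)\bigr)+O(d/\sqrt n).
\]
The first term on the right is a decreasing function of $\E\hat d$, and by \eqref{eq:nu} its fixed point is $d(\nu)$. Hence $\hat d=d(\nu)+O(\sqrt d)$. In particular, \eqref{eq:expand} also holds with $R_P,R_N$ in place of $\bar R_P,\bar R_N$, in which case $1/\Delta_0=h_k$.

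Define
\[
 u_k^\circ=h_k(\beta_k-\alpha_k\zeta_k)-\frac{\bar h_k\xi_k}{R_P},\qquad\chi_k^\circ=h_k\bigl(R_P(\beta_k-\alpha_k\zeta_k)+\xi_k\bigr)=\xi_k+R_Pu_k^\circ.
\]
We also have $p/\Delta-R_Ph_k=O(\sfc_k^2n^{-1/2})$ and $\alpha^2\tilde p/\Delta-\bar h_k/R_P=O(\sa_k^2n^{-1/2})$. Together with \eqref{eq:exact} and \eqref{eq:expand}, these give
\begin{equation}\label{eq:errors}
 u_k-u_k^\circ=O(\sa_k\se_k),\qquad\chi_k-\chi_k^\circ=O\bigl(n^{-1/2}(\sfc_k^2|\beta_k|+\sa_k\sfc_k\sv)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 4: a law of large numbers over modes.}
Let $Y_k$ be one of the following, possibly with primed and unprimed variables interchanged:
\[
 \frac{\xi_k}\sv,\qquad\frac{\zeta_k}\sv,\qquad\frac{\xi_k\zeta_k'}{\sv^2},\qquad\frac{\xi_k\xi_k'-\langle r,r'\rangle/P}{\sv^2},\qquad\frac{\zeta_k\zeta_k'-\langle\vartheta,\vartheta'\rangle/N}{\sv^2}.
\]
We claim that, for deterministic coefficients $\gamma_k$,
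\begin{equation}\label{eq:lln}
 \Bigl\|\sum_k\gamma_kY_k\Bigr\|_{L^2}\lesssim\Bigl(\sum_k\gamma_k^2\Bigr)^{1/2}.
\end{equation}
By \eqref{eq:delta}, replacing the inner products by their versions with superscript $(k)$ changes $Y_k$ by $O(\delta_k)$. This is harmless by the Cauchy--Schwarz inequality. After the replacement, $Y_k=O(1)$, and $Y_k$ has mean zero given $e$ and all modes other than $k$. For $j\ne k$, let $Y_k^{(j)}$ be computed with mode $j$ removed. It has the same centering property and is independent of mode $j$. By \eqref{eq:delta}, $Y_k-Y_k^{(j)}=O(\delta_j)$. Therefore
\[
 |\E Y_kY_j|=\bigl|\E(Y_k-Y_k^{(j)})(Y_j-Y_j^{(k)})\bigr|\lesssim\delta_j\delta_k,
\]
and \eqref{eq:lln} follows.

\medskip\noindent\textbf{Step 5: closing the equations.}
Define random variables $\hat\sC$ and $\hat\sD$ by
\[
 \hat\sC+\sigma^2=\frac{\langle r,r'\rangle}{R_PR_P'},\qquad\hat\sD=\langle\theta,\theta'\rangle.
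\]
The variable $u_k^\circ-\bar u_k$ is a combination of $\xi_k$ and $\zeta_k$ with coefficients bounded by $C\sa_k$. So \eqref{eq:errors} and \eqref{eq:lln} give $\langle v,u-\bar u\rangle=O_1(\|v\|\sv)$, which is the first assertion. They also give
\begin{equation}\label{eq:fluct}
 \langle u-\bar u,u'-\bar u'\rangle=\mathcal V(\hat\sC,\hat\sD)+O_1(\sqrt d\,\sv^2).
\end{equation}
It remains to show that $(\hat\sC,\hat\sD)$ nearly solves \eqref{eq:system}. By \eqref{eq:normal},
\begin{equation}\label{eq:two}
 \langle r,r'\rangle=\sum_ku_k\chi_k'+\langle e,r'\rangle,\qquad z\hat\sD=\sum_k(\beta_k-u_k')\chi_k.
\end{equation}

Consider the first identity. By \eqref{eq:errors}, replacing $u_k,\chi_k'$ by $u_k^\circ,\chi_k^{\circ\prime}$ costs, in $L^1$, at most a constant times
\[
 \sum_k\sa_k\se_k(\sfc_k^2|\beta_k|+\sv)+n^{-1/2}\sum_km_k^2\lesssim\sv\sqrt\Gamma+\Gamma/\sqrt n\lesssim\Gamma/\sqrt d.
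\]
In the resulting sum, the coefficients of the variables $Y_k$ are bounded by $Cm_k\sv$. So \eqref{eq:lln} contributes an error of the same order. Conditionally on $\Phi$ and $X\beta$, Gaussian moment bounds and Step~3 give $\langle e,r'\rangle=\sigma^2R_P'+O(\Gamma/\sqrt P)$. Using $\chi_k^{\circ\prime}=\xi_k'+R_P'u_k^{\circ\prime}$ and $\sum_k\bar h_k=P(1-R_P)$, we get
\[
 \langle r,r'\rangle=R_P'\bigl(\langle\bar u,\bar u'\rangle+\mathcal V(\hat\sC,\hat\sD)+\sigma^2\bigr)-\frac{1-R_P}{R_P}\langle r,r'\rangle+O_1(\Gamma/\sqrt d).
\]
This is the first equation of \eqref{eq:system}, with error $O_1(\Gamma/\sqrt d)$.

Consider the second identity in \eqref{eq:two}. We have $\sa_k\chi_k=O(\tilde m_k)$ and $\beta_k-u_k^{\circ\prime}=O(\sa_k^2|\beta_k|+\sa_k\sv)$. The replacement therefore costs at most a constant times
\[
 \sum_k\se_k\tilde m_k+n^{-1/2}\sum_k\tilde m_k^2\lesssim\Theta/\sqrt d.
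\]
The coefficients of the $Y_k$ are now bounded by $C\tilde m_k\sv$. Thus \eqref{eq:lln} gives
\[
 z\hat\sD=R_P\sum_k\Bigl[h_k\bar h_k'\Bigl(\beta_k^2+\frac{\hat\sC+\sigma^2}P\Bigr)-\lambda_kh_kh_k'\frac{\hat\sD}N\Bigr]+O_1(\Theta/\sqrt d).
\]
Divide by $\nu R_P$, and use $z/(\nu R_P)=1-N^{-1}\sum_k\bar h_k$ and $h_k/\nu=\bar h_k/\lambda_k$. This gives the second equation of \eqref{eq:system}, with error $O_1(\Theta/(\ell\sqrt d))$.

Since the bound in \eqref{eq:contract} is at most $\epsilon_0$, we conclude that
\[
 \frac{|\hat\sC-\sC|}P+\frac{\ell\,|\hat\sD-\sD|}N=O_1\Bigl(\frac{\Gamma/P+\Theta/N}{\sqrt d}\Bigr)=O_1\bigl(\sv^2/\sqrt d\bigr).
\]
Hence $\mathcal V(\hat\sC,\hat\sD)=V+O_1(\sqrt d\,\sv^2)$, and \eqref{eq:fluct} gives the second assertion. \qed

\end{document}
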